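\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{center}
{\LARGE Long-Range Ising Chains in Decaying Fields:\\[2mm]
A Peierls Argument without Multiscale Analysis}
\vskip.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained contour proof of phase transition for the
Ising chain with couplings $r^{-\alpha}$, $1<\alpha\le 2$, in zero field and
in all the external fields covered by the results of Affonso, Bissacot,
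Corsini and Welsch. The spin flips are matched in pairs, and the contour is
the family of pairs that maximizes an explicit score. The energy estimate and
the entropy estimate both come from this maximality. The proof uses no
partition into contours, no induction on scales and no correlation inequality.
\end{abstract}

\section{Introduction}

This paper gives an elementary Peierls argument for the ferromagnetic chain
with formal Hamiltonian
\begin{equation}\label{formal}
 -\sum_{x<y}J(y-x)\sigma_x\sigma_y-\sum_x h_x\sigma_x,
 \qquad \sigma\in\{-1,+1\}^{\Z}.
\end{equation}
The case of interest is $J(r)=r^{-\alpha}$ with $1<\alpha\le2$, although all we
need is that $J$ be non-increasing, summable and at least $r^{-2}$.

In zero field, phase transition was proved by Dyson \cite{Dyson} for
$1<\alpha<2$. Fr\"ohlich and Spencer \cite{FS} settled the case $\alpha=2$ in
1982, by grouping the spin flips into contours that live on many scales. In
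2005, Cassandro, Ferrari, Merola and Presutti \cite{CFMP} described contours
as clusters of triangles, each triangle being a matched pair of spin flips.
Their argument covers part of the range of $\alpha$ and requires a large
$J(1)$. Littin and Picco \cite{LP} later obtained quasi-additive energy
estimates for these contours. Bissacot, Endo, van Enter, Kimura and Ruszel
\cite{BEEKR} removed the condition on $J(1)$ for $\alpha$ close to $2$ and
added decaying fields.

In 2024, Affonso, Bissacot, Corsini and Welsch \cite{ABCW} reached the whole
range $1<\alpha\le2$, with $J(1)=1$, using the contours of \cite{FS}. They
also proved that the transition survives any field for which, after truncation
on a finite set, there is $\eta<1$ with
\begin{equation}\label{field}
 \sum_{x\in A}|h_x|\le\eta F(A)\quad\text{for all finite }A\subset\Z,
 \qquad\text{where }\ F(A):=\sum_{x\in A,\ y\notin A}J(|x-y|).
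\end{equation}
This includes $h_x=h_*|x|^{-\delta}$ if $\delta>\alpha-1$, or if
$\delta=\alpha-1$ and $h_*$ is small. Another multiscale Peierls map, built on
local densities, was introduced by Ding, Huang and Maia \cite{DHM} for random
fields. It also treats the zero-field model with $\alpha<2$.

We reprove all these results of \cite{ABCW}. Theorem \ref{main} covers zero
field and condition \eqref{field} at once, with an explicit temperature.
Lemma \ref{truncation} undoes the truncation, and Theorem \ref{decay} treats
polynomially decaying fields.

\subsection{Some remarks on the choice of the contour}

In \cite{FS,CFMP,ABCW} the whole configuration is partitioned into contours
whose mutual distances are superlinear in their sizes. The partition has to be
constructed and its nesting understood. The interaction of a contour with the
others has to be estimated, separately for larger and smaller ones. Finally,
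the contours have to be counted. In \cite{FS,ABCW} this last step goes through
two families of covers and a recursion between scales.

A Peierls argument, however, erases only one object. We select it by
maximizing a score that rewards each pair of flips for its length and charges
the family for the gaps between its flips. The maximizer beats the empty
family, and this bounds its entropy. It also beats every larger family, and
this forces the remaining pairs to be sparse near its flips. These two
comparisons replace the steps listed above.

The other ingredients come from earlier work. The logarithm of our product of
gaps is essentially the logarithmic length of \cite{FS}. The matching of
closest flips and the erasure of the shortest pair in Lemma \ref{entropy} are
from \cite[Section 2]{CFMP}. The sum over lengths in Lemma \ref{sparse} and the
use of monotonicity in Lemma \ref{energy} have counterparts in
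\cite[Section 3.2]{CFMP}, and density bounds next to the erased region are
central to \cite{DHM}. Comparing the energy gain with the energy of the
contour itself, which is what allows fields, is the idea of \cite{LP,ABCW}.
Selecting a set by maximizing a reward minus a cost is familiar elsewhere, for
instance from the isolated cores of Vir\'ag \cite{Virag}. What is new here, to
our knowledge, is Definition \ref{contour} and its use for both estimates.

\subsection{Comparison with the percolation approach}

In zero field one may instead pass to the Fortuin--Kasteleyn representation
and prove percolation by renormalization \cite{NS,ACCN}. The shortest such
proof we know is that of Duminil-Copin, Garban and Tassion \cite{DGT}. It
iterates an inequality for the probability of a bad block along tuned
sequences of scales and densities. Building on this strategy, Wang, Li, Chen
and Yao \cite{WLCY} recently characterized the summable ferromagnetic
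couplings that order in zero field. These works give information that we do
not, but they do not treat external fields. Our argument needs neither the
representation nor the iteration, and the field enters through a single
inequality.

\subsection{Outline of the proof}

Identify a configuration with the finite set $S$ of sites that disagree with
the boundary condition. To each $S\ni0$ we associate a non-empty set $A$, its
contour, such that
\[
 H(S)-H(S\sd A)\ge(1-\eta)F(A)
 \qquad\text{and}\qquad
 |\partial A|+\log\Pi(\partial A)\le C F(A).
\]
Here $H$ is the energy, $C$ depends only on $\eta$, $\partial A$ is the set of
spin flips of $A$, and $\Pi(\partial A)$ is the product of the gaps in
$\partial A\cup\{0\}$. By the first inequality, the contour equals $A$ with
probability at most $e^{-(1-\eta)\beta F(A)}$. By the second, the sum of these
weights is dominated by a geometric series.

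Section \ref{prelim} introduces the pairs and the product of gaps. Section
\ref{contours} defines the contour and proves phase transition. Section
\ref{stability} deals with truncation and with decaying fields.

\section{Preliminaries}\label{prelim}

Let $\N=\{1,2,\dots\}$. Throughout the paper we assume that
\begin{equation}\label{J}
 J:\N\to(0,\infty)\text{ is non-increasing and summable, and }J(r)\ge r^{-2}.
\end{equation}
We write $J_{xy}=J(|x-y|)$. A bond $\{x,y\}$, $x\ne y$, is \emph{cut} by a set
$A$ if exactly one of its ends lies in $A$. Thus $F(A)$ is the total coupling
of the bonds cut by $A$.

A configuration equal to $\pm1$ outside $[-L,L]$ is identified with the set
$S\subset[-L,L]\cap\Z$ on which it equals $\mp1$. Its energy \eqref{formal},
relative to the constant configuration, and its Gibbs probability at inverse
temperature $\beta$ are
\begin{equation}\label{H}
 H^\pm(S)=2F(S)\pm2\sum_{x\in S}h_x,
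 \qquad
 \mu^\pm_{h,L}(S)=\frac{e^{-\beta H^\pm(S)}}{Z^\pm_{h,L}}.
\end{equation}
This is the normalization of \cite{ABCW}. Weak limit points of
$\mu^\pm_{h,L}$ as $L\to\infty$ exist and are Gibbs measures \cite{Georgii}.
There is \emph{phase transition} if the Gibbs measure is not unique.

\subsection{Configurations as collections of pairs}

Let $\Z^*=\Z+\frac12$. The \emph{spin flips} of a finite set $A\subset\Z$ form
the set
\[
 \partial A=\{x+\tfrac12:\ \{x,x+1\}\text{ is cut by }A\}\subset\Z^*.
\]
It has even cardinality, it determines $A$, and
$\partial(A\sd B)=\partial A\sd\partial B$.

Given a finite set $S$, choose two points $b<b'$ of $\partial S$ at minimal
distance, the leftmost such pair in case of a tie. Remove them, and repeat
until no point is left. We identify the pair $\{b,b'\}$ with the interval
$T=(b,b')\cap\Z$, so that $\partial T=\{b,b'\}$ and $|T|=b'-b$. Let $\T$ be
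the family of these intervals. For $\Gamma\subset\T$, let $A_\Gamma$ be the
symmetric difference of the members of $\Gamma$. Then $\partial A_\Gamma$ is
the disjoint union of the sets $\partial T$, $T\in\Gamma$. In particular,
\[
 A_\T=S\qquad\text{and}\qquad S\sd A_\Gamma=A_{\T\setminus\Gamma}.
\]

\subsection{Products of gaps}

For a finite set $X\subset\Z^*$, let $\Pi(X)$ be the product of the distances
between consecutive points of $X\cup\{0\}$, with $\Pi(\emptyset)=1$.

\begin{lemma}\label{insert}
If $a\in X\cup\{0\}$ and $b\in\Z^*\setminus X$, then
$\Pi(X\cup\{b\})\le|b-a|\,\Pi(X)$.
\end{lemma}

\begin{proof}
Let $u\le|b-a|$ be the distance from $b$ to $X\cup\{0\}$. Either $b$ creates a
new outermost gap, and $\Pi$ is multiplied by $u$, or $b$ splits a gap into
parts $u$ and $v$, and $\Pi$ is multiplied by $uv/(u+v)\le u$.
\end{proof}

\begin{lemma}\label{count}
If $0<q<1/5$, then
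$\sum_{X}q^{|X|}\,\Pi(X)^{-2}\le(1-5q)^{-2}-1$, where the sum runs over the
non-empty finite subsets of $\Z^*$.
\end{lemma}

\begin{proof}
A finite set $X$ is determined by two finite sequences of gaps, read from $0$
to the right and from $0$ to the left. The first gap on each side ranges over
$\N-\frac12$ and the others over $\N$. In both cases
$\sum_g g^{-2}\le\pi^2/2<5$. So each side contributes a factor of at most
$\sum_{n\ge0}(5q)^n$. Subtract the term $X=\emptyset$.
\end{proof}

\section{The optimal contour}\label{contours}

Fix a constant $M>1$, to be chosen in Subsection \ref{peierls}, and put
$\varepsilon=2/(M-1)$.

\begin{definition}\label{contour}
Let $S\subset\Z$ be finite. The \emph{score} of a family $\Gamma\subset\T$ is
\[
 W(\Gamma)=\frac{1}{\Pi(\partial A_\Gamma)}\prod_{T\in\Gamma}\bigl(M|T|^4\bigr).
\]
Let $\Gamma^*$ be a family of maximal score, ties being broken by any fixed
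rule. The \emph{contour} of $S$ is the set $A=A_{\Gamma^*}$, and the
\emph{remainder} is $B=S\sd A=A_{\T\setminus\Gamma^*}$.
\end{definition}

\subsection{Energy estimates}

We first compare $\Gamma^*$ with larger families. A \emph{window} of length
$r\in\N$ is a set $(b,b+r)\cap\Z$ or $(b-r,b)\cap\Z$ with $b\in\partial A$. It
has $r$ sites.

\begin{lemma}\label{sparse}
A window of length $r$ contains at most $\varepsilon r$ sites of $B$.
\end{lemma}

\begin{proof}
We treat $(b,b+r)\cap\Z$; the other case is its mirror image. Fix $t\in\N$,
and suppose that exactly $N\ge1$ intervals of $\T\setminus\Gamma^*$ have
length $t$ and meet the window. Their right flips $b_1<\dots<b_N$ lie in
$(b,b+r+t)$. Put $b_0=b$.

Add these $N$ intervals to $\Gamma^*$, inserting their flips in the order
$b_1,\,b_1-t,\,b_2,\,b_2-t,\dots$. By Lemma \ref{insert} and the inequality of
arithmetic and geometric means, $\Pi$ is multiplied by at most
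\[
 \prod_{i=1}^N t\,(b_i-b_{i-1})\le\Bigl(\frac{t(r+t)}{N}\Bigr)^N.
\]
The product over intervals in the score is multiplied by $(Mt^4)^N$. Since the
score cannot increase, $MNt^3\le r+t\le r+Nt^3$. Hence
$N\le r/((M-1)t^3)$.

Every site of $B$ lies in an interval of $\T\setminus\Gamma^*$. So the number
of sites of $B$ in the window is at most
\[
 \sum_{t\ge1}t\cdot\frac{r}{(M-1)t^3}\le\varepsilon r.\qedhere
\]
\end{proof}

\begin{lemma}\label{energy}
$F(S)-F(B)\ge(1-4\varepsilon)F(A)$.
\end{lemma}

\begin{proof}
A bond is cut by $S=A\sd B$ if and only if it is cut by exactly one of $A$ and
$B$. Hence $F(S)=F(A)+F(B)-2K$, where $K$ is the total coupling of the bonds
cut by both. We must show that $K\le2\varepsilon F(A)$.

For $x\in\Z$, let $D_x=\Z\setminus A$ if $x\in A$, and $D_x=A$ otherwise. Let
$R$ be a maximal interval of $D_x$, possibly infinite. It lies on one side of
$x$, and its end facing $x$ is marked by a flip of $A$. Since $J$ is
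non-increasing and tends to zero, for each $s>0$ the set
$\{y\in R:J_{xy}>s\}$ is empty or a window. By Lemma \ref{sparse},
\[
 |\{y\in R\cap B:J_{xy}>s\}|\le\varepsilon\,|\{y\in R:J_{xy}>s\}|.
\]
Integrate over $s>0$, and sum over $R$ and $x$. Since every bond counted in
$K$ has an end $y\in B$, we obtain
\[
 K\le\sum_{x\in\Z}\ \sum_{y\in D_x\cap B}J_{xy}
  \le\varepsilon\sum_{x\in\Z}\ \sum_{y\in D_x}J_{xy}
  =2\varepsilon F(A).\qedhere
\]
\end{proof}

\subsection{Entropy estimates}

We now compare $\Gamma^*$ with the empty family.

\begin{lemma}\label{entropy}
If $0\in S$, then $A\ne\emptyset$, $|\partial A|\le F(A)$ and
$\Pi(\partial A)^2\le(Me^8)^{F(A)}$.
\end{lemma}

\begin{proof}
Some $T\in\T$ contains $0$. For this interval $\Pi(\partial T)\le|T|^2$, so
$W(\Gamma^*)\ge W(\{T\})>1=W(\emptyset)$. Thus $A\ne\emptyset$ and
\begin{equation}\label{score}
 \Pi(\partial A)\le M^{|\Gamma^*|}\prod_{T\in\Gamma^*}|T|^4.
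\end{equation}
Let $F_2\le F$ denote the functional $F$ for the coupling $r^{-2}$. The
nearest-neighbor bonds alone give
\begin{equation}\label{nn}
 2|\Gamma^*|=|\partial A|\le F_2(A).
\end{equation}

Next, let $\Gamma\subset\T$ be any non-empty family, let $T$ be its member
that was matched first, and put $t=|T|$. All the flips of $A_\Gamma$ were
still available when $T$ was chosen, so no two of them are closer than $t$.
The indicator of $A_\Gamma$ is therefore constant on $T$, and takes the
opposite value on the $t$ sites on each side of $T$.

Passing from $A_\Gamma$ to $A_{\Gamma\setminus\{T\}}=A_\Gamma\sd T$ affects
only the bonds cut by $T$, of which $2\min\{r,t\}$ have length $r$. Those with
$r\le t$ are cut before this operation and are not cut after it. Hence
\[
 F_2(A_\Gamma)-F_2(A_{\Gamma\setminus\{T\}})
 \ge\sum_{r\le t}\frac{2r}{r^2}-\sum_{r>t}\frac{2t}{r^2}\ge2\log t-2.
\]
Erasing the members of $\Gamma^*$ one at a time, we get
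$F_2(A)\ge2\sum_{T\in\Gamma^*}\log|T|-2|\Gamma^*|$. Adding \eqref{nn} yields
$\sum_{T\in\Gamma^*}\log|T|\le F(A)$. Insert this bound and
$2|\Gamma^*|\le F(A)$ in the square of \eqref{score}.
\end{proof}

\subsection{The Peierls argument}\label{peierls}

\begin{theorem}\label{main}
Let $J$ satisfy \eqref{J}, and let $h:\Z\to\mathbb{R}$ satisfy \eqref{field}
for some $\eta\in[0,1)$. If
\[
 \beta\ge\bar\beta:=\frac{15-\log(1-\eta)}{1-\eta},
\]
then $\mu^\pm_{h,L}(\sigma_0=\mp1)\le1/4$ for every $L$. Consequently, all
limit states with plus and minus boundary conditions satisfy
\[
 \langle\sigma_0\rangle^-\le-\tfrac12<\tfrac12\le\langle\sigma_0\rangle^+,
\]
and there is phase transition. Moreover, $\langle\sigma_0\rangle^\pm\to\pm1$ as
$\beta\to\infty$. In particular, the zero-field model with $J(r)=r^{-\alpha}$,
$1<\alpha\le2$, has phase transition for all $\beta\ge15$.
\end{theorem}

\begin{proof}
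Take $M=17/(1-\eta)$, so that $4\varepsilon\le(1-\eta)/2$. Let
$S\subset[-L,L]$ have contour $A$ and remainder $B$. The sets $S$ and $B$
differ only on $A$, so \eqref{H}, Lemma \ref{energy} and \eqref{field} give
\[
 H^\pm(S)-H^\pm(B)\ge2(1-4\varepsilon)F(A)-2\sum_{x\in A}|h_x|
 \ge(1-\eta)F(A).
\]
Every interval of $\T$ lies in $[-L,L]$, and hence so does $B$. For fixed $A$
the map $S\mapsto S\sd A$ is injective. Therefore
\[
 \mu^\pm_{h,L}(\text{the contour of }S\text{ is }A)\le e^{-(1-\eta)\beta F(A)}.
\]

Put $q=Me^{8-(1-\eta)\beta}$ and note that $q\le17e^{-7}<1/60$. If $A$ is the
contour of some $S\ni0$, then Lemma \ref{entropy} shows that
$A\neq\emptyset$ and
\[
 e^{-(1-\eta)\beta F(A)}=q^{F(A)}(Me^8)^{-F(A)}
 \le q^{|\partial A|}\,\Pi(\partial A)^{-2}.
\]
Since $\partial A$ determines $A$, we may sum by Lemma \ref{count}:
\[
 \mu^\pm_{h,L}(\sigma_0=\mp1)=\mu^\pm_{h,L}(0\in S)\le(1-5q)^{-2}-1.
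\]
The right-hand side is smaller than $(12/11)^2-1<1/4$, and it tends to zero as
$\beta\to\infty$.
\end{proof}

\section{Stability under decaying fields}\label{stability}

It is enough to check \eqref{field} for a truncated field, because of the
following standard fact (see \cite{Georgii}).

\begin{lemma}\label{truncation}
Suppose that $\hat h$ satisfies the hypothesis of Theorem \ref{main}, and that
$h=\hat h$ outside a finite set. Then the model with field $h$ has phase
transition for all $\beta\ge\bar\beta$.
\end{lemma}

\begin{proof}
Along a subsequence, $\mu^\pm_{\hat h,L}$ converge to measures $\nu^\pm$, and
$\nu^+\ne\nu^-$ by Theorem \ref{main}. The function
$f(\sigma)=\exp\bigl(\beta\sum_x(h_x-\hat h_x)\sigma_x\bigr)$ is local and
positive, and $\mu^\pm_{h,L}=f\mu^\pm_{\hat h,L}/\mu^\pm_{\hat h,L}(f)$. Along
the same subsequence, $\mu^\pm_{h,L}$ thus converge to $f\nu^\pm/\nu^\pm(f)$.
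These two limits differ, since dividing by $f$ and normalizing recovers
$\nu^\pm$.
\end{proof}

As in \cite{ABCW}, polynomial decay is handled by comparing the least energy
of $n$ sites with the largest field that $n$ sites can carry.

\begin{theorem}\label{decay}
Let $J(r)=r^{-\alpha}$ with $1<\alpha\le2$, and let $h:\Z\to\mathbb{R}$ satisfy
\[
 \limsup_{|x|\to\infty}|x|^{\alpha-1}|h_x|<c_\alpha:=\frac{2^{2-\alpha}}{\alpha-1}.
\]
Then there is phase transition for all large $\beta$. In particular, this holds
for $h_0=h_*$ and $h_x=h_*|x|^{-\delta}$, $x\ne0$, if $\delta>\alpha-1$ and $h_*$
is arbitrary, or if $\delta=\alpha-1$ and $|h_*|<c_\alpha$.
\end{theorem}

\begin{proof}
Let $A$ have $n$ sites. Its $k$-th site from the left, say $x$, has $k-1$
sites of $A$ to its left. Hence
\[
 \sum_{y<x,\ y\notin A}J_{xy}\ge\sum_{r\ge k}r^{-\alpha}
 \ge\frac{k^{1-\alpha}}{\alpha-1}.
\]
The same holds with left and right exchanged, so
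$F(A)\ge\frac{2}{\alpha-1}\sum_{k=1}^nk^{1-\alpha}$.

Choose $c<c_\alpha$ larger than the upper limit in the statement. Setting $h$
to zero on a suitable finite set, we obtain a field $\hat h$ with $\hat h_0=0$
and $|\hat h_x|\le c|x|^{1-\alpha}$ for $x\ne0$. When the non-zero integers are
listed by increasing modulus, the $k$-th has modulus at least $k/2$. Therefore
\[
 \sum_{x\in A}|\hat h_x|\le c\,2^{\alpha-1}\sum_{k=1}^nk^{1-\alpha}
 \le\frac{c}{c_\alpha}\,F(A).
\]
This is \eqref{field} with $\eta=c/c_\alpha<1$, and Lemma \ref{truncation}
applies.
\end{proof}

Note that $c_\alpha\ge1$, whereas the explicit thresholds for $h_*$ obtained in
\cite{ABCW} on the line $\delta=\alpha-1$ are smaller than $1$.

\section{Concluding Remarks}

The two assumptions on the shape of $J$ play separate roles. Monotonicity is
used only in Lemma \ref{energy}, and the bound $J(r)\ge r^{-2}$ only in Lemma
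\ref{entropy}. The contour itself does not depend on $J$. Polynomial decay,
which enters the energy estimate of \cite{ABCW}, is not needed for Theorem
\ref{main}. After rescaling $\beta$ and $h$, the theorem applies to every
non-increasing summable coupling with $\inf_r r^2J(r)>0$. We have not tried to
optimize the constants.

Our construction selects one contour, relative to the origin, and does not
represent the model as a gas of compatible contours. For cluster expansions,
such as the one in \cite{BC}, it is therefore no substitute for the multiscale
partition.

\end{document}
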